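# Bound states with a prescribed number of nodes for the $m$-Laplacian under Berestycki–Lions conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\Delta_m u+f(u)=0$ in $\mathbb R^N$ has, for every $k\ge0$ and either sign of $u(0)$, a decaying radial solution with exactly $k$ nodes and action $O((k+1)^N)$. Here $m>1$ and $N>1$ are arbitrary, and $f$ is merely continuous and need not be odd. For $N>m$ it suffices that the primitive $F$ take a positive value on each half-line, that $\limsup_{s\to0}F(s)/|s|^{m^*}\le0$, and that $\liminf_{s\to\pm\infty}F(s)/|s|^{m^*}\le0$. In particular, the Berestycki–Lions conditions alone give solutions with every prescribed number of nodes.

## 1. Introduction

Let $m>1$ and $N>1$ be real numbers. Put $\phi(t)=|t|^{m-2}t$, $m'=m/(m-1)$ and, if $N>m$, $m^*=Nm/(N-m)$. Let $f\in C(\mathbb R)$ and $F(s)=\int_0^sf$. The radial form of $\Delta_mu+f(u)=0$, with $u'(0)=0$, is

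$$r^{N-1}\phi(u'(r))=-\int_0^r t^{N-1}f(u(t))\,dt. \tag{1}$$

A *bound state* is a solution $u\in C^1[0,\infty)$ of (1) with $u\not\equiv0$ and $u(r)\to0$ as $r\to\infty$. It has *exactly $k$ nodes* if, for some $\rho\in(0,\infty]$, it has exactly $k$ zeros in $[0,\rho)$, all simple, and $u\equiv0$ on $[\rho,\infty)$. Compact support has to be allowed (see [10]); Remark 7 gives a condition that excludes it. We write

$$A(u)=\int r^{N-1}|u'|^m\,dr,$$

integrating over the domain of $u$.

### Previous results

For $m=2$ and $N\ge3$, Berestycki and Lions [3] obtained infinitely many radial solutions when $f$ is continuous and odd, $F$ is positive somewhere, and

$$-\infty<\liminf_{s\to0}\frac{f(s)}s\le\limsup_{s\to0}\frac{f(s)}s<0,\qquad \limsup_{s\to\infty}\frac{f(s)}{s^{2^*-1}}\le0. \tag{BL}$$

For later developments, including the zero mass and infinite mass cases, see [13, 16]. These results do not prescribe the number of nodes.

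Solutions with a prescribed number of nodes have been obtained under additional hypotheses. For $m=2$, Jones and Küpper [14], McLeod, Troy and Weissler [15] and Grillakis [11] assume regularity and pointwise subcritical behaviour of $f$. The recent extension of [15] to manifolds by Badalucco [1] takes $f$ locally Lipschitz and asymptotic to a subcritical power. Bartsch and Willem [2] and Conti, Merizzi and Terracini [5] treat superlinear nonlinearities variationally.

For general $m$, the most general results I know are the theorem of Cortázar, García-Huidobro and Yarur [8], for $N\ge m$, and its extension to weighted equations and all $N>1$ by Cortázar, Dolbeault, García-Huidobro and Manásevich [6]. They require the following.

* $f$ is locally Lipschitz away from $0$.
* $F<0$ on $(\beta^-,\beta^+)\setminus\{0\}$ and $F(\beta^\pm)=0$. Moreover $sf(s)>0$ from $\beta^\pm$ up to a point $\gamma^\pm$, which is a zero of $f$ or is infinite.
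* $F(\gamma^-)=F(\gamma^+)$.
* If $\gamma^+=\infty$, then for some $\theta\in(0,1)$ and some $\lambda\ge(\frac1m-\frac1N)^+$, with equality in [8],

$$\lim_{s\to\infty}\ \inf_{s_1,s_2\in[\theta s,s]}\big(F(s_2)-\lambda s_2f(s_2)\big)\Big(\frac{s^{m-1}}{f(s_1)}\Big)^{N/m}=\infty. \tag{SC}$$

In [8] the analogue of (SC) is imposed at $-\infty$, and we read [6] in the same way. At a finite $\gamma^\pm$, [8] prescribes a rate of vanishing for $f$. For $m=2$, primitives with finitely many local maxima are treated in [7].

### New results

Our hypotheses are the following.

**(H1)** There are $\xi_-<0<\xi_+$ with $F(\xi_\pm)>0$.

**(H2)** If $N>m$, then $\limsup_{s\to0}F(s)/|s|^{m^*}\le0$. If $N\le m$, then $F\le0$ near $0$, and $F$ takes negative values arbitrarily close to $0$ on each side.

**(H3)** If $N<m$, there is no condition. If $N\ge m$, then for each sign separately, either $f$ vanishes at some $s$ with $\pm s\ge|\xi_\pm|$, or

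$$\liminf_{s\to\pm\infty}\frac{F(s)}{|s|^{m^*}}\le0\quad(N>m),\qquad \liminf_{s\to\pm\infty}\frac{F(s)}{e^{\alpha|s|^{m'}}}\le0\ \text{ for all }\alpha>0\quad(N=m).$$

Given (H1), fix $a,b>0$ with $F(\xi_\pm)>a$ and $|F|<b$ on $[\xi_-,\xi_+]$.

**Theorem 1.** *Let $m>1$, $N>1$, and let $f\in C(\mathbb R)$ satisfy (H1)–(H3). For every integer $k\ge0$ and every $\sigma\in\{1,-1\}$ there is a bound state $u$ with exactly $k$ nodes and $\sigma u(0)>0$. Moreover $r^{N-1}F(u)\in L^1(0,\infty)$ and*

$$\int_0^\infty r^{N-1}\Big(\frac{|u'|^m}m-F(u)\Big)dr=\frac{A(u)}N,\qquad A(u)\le C_*(k+1)^N,$$

*where $C_*$ depends only on $N,m,\xi_\pm,a,b$.*

For a fixed $k$, no asymptotic condition at infinity is needed: one inequality at one point of each half-line suffices. The next theorem therefore also applies to critical and supercritical nonlinearities.

**Theorem 2.** *Let $N>m$ and let $f\in C(\mathbb R)$ satisfy (H1). There is $\varepsilon_*>0$, depending only on $N,m,\xi_\pm,a,b$, such that the conclusion of Theorem 1 holds for every $k$ with*

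$$\max\Big\{\limsup_{s\to0}\frac{F(s)}{|s|^{m^*}},\ \inf_{s\ge\xi_+}\frac{F(s)}{|s|^{m^*}},\ \inf_{s\le\xi_-}\frac{F(s)}{|s|^{m^*}}\Big\}<\frac{\varepsilon_*}{(k+1)^{m^*}}.$$

Theorem 1 contains the theorem of [8] and the case of the weight $r^{N-1}$ in [6]; general weights are not considered here. It removes the Lipschitz condition, the sign conditions on $f$, the balance condition $F(\gamma^-)=F(\gamma^+)$ and the vanishing rate at $\gamma^\pm$. It replaces (SC) by a bound on $F$ along a sequence, and it covers the zero mass case when $N>m$. To my knowledge it is new even for $m=2$ under (BL).

For example, it applies to:

* $f(s)=-\phi(s)+h(s)|s|^{p-2}s$ with $m<p<m^*$ and *any* continuous $h$ with $0<\inf h\le\sup h<\infty$;
* any $f$ satisfying (H2) and equal to $|s|^{m^*-2}s/(\log|s|)^\zeta$ for large $|s|$, for *every* $\zeta>0$, whereas [6, 8] treat $\zeta>m/(N-m)$;
* $f(s)=s(e^{|s|}-2)$ with $N=m=2$, for which (SC) fails.

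Section 5 shows that (H1) is necessary for $k\ge1$, that the thresholds $0$ in (H2) and (H3) cannot be raised when $N>m$, and that the order $(k+1)^N$ is optimal.

### Method

We do not use shooting. We run a minimax scheme on a ball, inside the set of functions with at most $k$ sign changes. The deformation is one semi-implicit Euler step of the $m$-heat flow, which cannot create sign changes. Projection onto polynomials of degree at most $k$ gives a linking that forces exactly $k$ sign changes and needs no symmetry. The resulting bound on $A(u)$ depends only on $f|_{[\xi_-,\xi_+]}$. Together with the dissipation of energy along the ODE, it prevents nodal domains from vanishing, escaping to infinity or blowing up.

The use of a parabolic deformation to control nodes is due to [5]. The bound on $A$ comes from the monotonicity trick of Struwe [17] and Jeanjean [12]. The energy function is the one used in the shooting literature [8, 9].

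## 2. Estimates for radial solutions

A continuous function $v$ has a *$(j,\sigma)$-pattern* if there are $0<r_0<\dots<r_j$ with $\sigma(-1)^iv(r_i)>0$ for all $i$. Its *number of sign changes* is the supremum of such $j$ over both signs $\sigma$, and is $0$ if $v\equiv0$. We write $x^\pm=\max\{\pm x,0\}$.

In this section $f$ is any continuous function, and $u$ solves (1) either on $[0,R]$ with $u(R)=0$, or on $[0,\infty)$ with $u\to0$. In the second case we put $R=\infty$. The energy

$$E=\frac{|u'|^m}{m'}+F(u)=\frac{|\phi(u')|^{m'}}{m'}+F(u)$$

is $C^1$ on $(0,R)$, with $E'=-(N-1)|u'|^m/r$. Since $E\ge F(u)\to0$ as $r\to R$,

$$E(t)\ge(N-1)\int_t^R\frac{|u'|^m}{r}\,dr\ge0\qquad(0\le t<R). \tag{2}$$

A *critical value* of $u$ is a number $M=u(t)\ne0$ with $u'(t)=0$; we allow $t=0$.

**Lemma 3.**

(a) *If $M=u(t)$ is a critical value and $s>t$ satisfies $u(s)=M/2$, then*
$$F(M)\ge(N-1)\Big(\frac{|M|}{2s}\Big)^m.$$
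*In particular $F(M)>0$ at every critical value.*

(b) *Let $N>m$ and $A(u)\le T$. There are $c,\kappa>0$, depending only on $N$ and $m$, such that*
$$|u(r)|\le c\,T^{1/m}r^{-(N-m)/m},\qquad F(M)\ge\kappa\,T^{-m/(N-m)}|M|^{m^*}$$
*for all $r>0$ and all critical values $M$.*

(c) *Let $W_F(s)=\big|\int_0^s(F^-)^{1/m'}\big|$. Then $r^{N-1}W_F(u(r))\le A(u)$.*

(d) *A bound state with exactly $k$ sign changes has exactly $k$ nodes.*

*Proof.* (a) We have $E(t)=F(M)$. By Hölder's inequality and (2),

$$\frac{|M|}2\le\Big(\int_t^s\frac{|u'|^m}r\,dr\Big)^{1/m}\Big(\int_0^sr^{m'-1}dr\Big)^{1/m'}\le\Big(\frac{F(M)}{N-1}\Big)^{1/m}s.$$

Such an $s$ exists because $u\to0$ at $R$.

(b) Hölder's inequality gives, for $r<r'$,

$$|u(r)-u(r')|\le A(u)^{1/m}\Big(\int_r^{r'}t^{-\frac{N-1}{m-1}}dt\Big)^{1/m'}. \tag{3}$$

Letting $r'\to R$ proves the first estimate. At the point $s$ of (a), that estimate reads

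$$s^{-m}\ge\big(|M|/(2c)\big)^{m^2/(N-m)}\,T^{-m/(N-m)}.$$

Insert this in (a) and use $m+m^2/(N-m)=m^*$.

(c) Since $E\ge0$, we have $|u'|^m\ge F^-(u)$, and so $|u'|^m\ge F^-(u)^{1/m'}|u'|$. Integrate over $(r,R)$, where the weight is at least $r^{N-1}$.

(d) If $u(t)=u'(t)=0$, then $E(t)=0$, so $u\equiv0$ on $[t,\infty)$ by (2). Let $\rho\in(0,\infty]$ be the first such $t$. The zeros in $[0,\rho)$ are simple, so their number equals the number of sign changes. ∎

**Lemma 4.** *Let $u$ be a bound state with $A(u)<\infty$. Suppose that near $0$ we have $F(s)\le C|s|^{m^*}$ if $N>m$, and $F\le0$ if $N\le m$. Then $r^{N-1}F(u)\in L^1(0,\infty)$, $r^NE(r)\to0$, and*

$$\int_0^\infty r^{N-1}F(u)\,dr=\frac{N-m}{Nm}A(u).$$

*Proof.* First, $r^{N-1}F^+(u)$ is integrable. For $N\le m$ it has compact support. For $N>m$, Lemma 3(b) gives $F^+(u)\le C|u|^{m^*}\le C'r^{-m}|u|^m$, and Hardy's inequality applies.

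Next,

$$(r^NE)'=r^{N-1}\Big(NF(u)-\frac{N-m}m|u'|^m\Big). \tag{4}$$

Since $E\ge0$, integrating (4) shows that $r^{N-1}F^-(u)$ is integrable too. Hence $r^NE$ has a limit at infinity. This limit is $0$ because $r^{N-1}E$ is integrable. Integrating (4) over $(0,\infty)$ gives the identity. ∎

## 3. A nodal minimax on a ball

Put

$$\xi=\max|\xi_\pm|,\qquad \Lambda=b+\frac{\xi^m}m,\qquad R_k=\frac{2N(a+\Lambda)}a(k+1),\qquad \ell_k=\frac{\Lambda R_k^N}N.$$

**Proposition 5.** *Let $g$ be Lipschitz, compactly supported and zero near $0$, and let $G(s)=\int_0^sg$. Assume $G(\xi_\pm)\ge a$ and $|G|\le b$ on $[\xi_-,\xi_+]$. Let $R_k\le R<\infty$ and $\sigma\in\{1,-1\}$. Then there are $\mu\in(\frac12,1)$ and $u\in C^1[0,R]$ with*

$$\mu\,r^{N-1}\phi(u'(r))=-\int_0^rt^{N-1}g(u)\,dt,\qquad u(R)=0,\qquad A(u)\le2m\ell_k, \tag{5}$$

*such that $\sigma u(0)>0$ and $u$ has exactly $k$ zeros in $[0,R)$, all simple.*

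*Proof.* Let $H=L^2((0,R),r^{N-1}dr)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. All subsets of $H$ carry the topology of $H$.

Let $X$ be the dense subspace of those $v\in H$ that are absolutely continuous on every $[\epsilon,R]$ and satisfy $v(R)=0$ and $A(v)<\infty$. Set $A=\infty$ on $H\setminus X$. A sequence with $A$ bounded is bounded in each $W^{1,m}(\epsilon,R)$. It follows that the convex functional $A$ is lower semicontinuous on $H$, and that the sets $\{A\le T,\ |v|\le K\}$ are compact.

Fix $K\ge\xi$ with $\operatorname{supp}g\subset[-K,K]$. Let $L>0$ be a Lipschitz constant of $g$, and put $\tau=1/(2L)$. For $\mu\in[\frac12,1]$ define

$$B(v)=\int_0^Rr^{N-1}G(v)\,dr,\qquad J_\mu(v)=\frac\mu mA(v)-B(v).$$

The functional $B$ is continuous on $H$. Finally, let

$$Y=\{v\in X:\ |v|\le K,\ v\text{ has at most }k\text{ sign changes}\},$$

$$Y^\sigma=\{v\in Y:\ v\text{ has a }(k,\sigma)\text{-pattern}\}.$$

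**Step 1. A deformation that creates no sign changes.**

For $t>0$ and $w\in H$, let $S_tw$ be the unique minimizer of

$$y\mapsto\frac tmA(y)+\frac12\|y-w\|^2,$$

and let $S_0w=w$. This is the resolvent of a densely defined, convex, lower semicontinuous functional. By [4, Chapter II], each $S_t$ is $1$-Lipschitz, $S_tw\to w$ as $t\downarrow0$, and

$$S_tw=S_s\big(\tfrac stw+(1-\tfrac st)S_tw\big)\qquad(s,t>0).$$

Hence $(t,w)\mapsto S_tw$ is continuous on $[0,\infty)\times H$. For fixed $\mu$ define

$$\Theta_tv=S_{\mu t}\big(v+tg(v)\big),\qquad0\le t\le\tau.$$

This is jointly continuous, and $\Theta_0$ is the identity. We claim that for $v\in Y$, $0<t\le\tau$ and $y=\Theta_tv$:

(i) every pattern of $y$ is a pattern of $v$;

(ii) $y\in Y$;

(iii) $J_\mu(y)+\frac1{4t}\|y-v\|^2\le J_\mu(v)$.

Put $w=v+tg(v)$. The map $s\mapsto s+tg(s)$ is strictly increasing and fixes $0$ and $\pm K$. So $w$ has the same sign as $v$ at every point, and $|w|\le K$.

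Let $I$ be a component of $\{r\in(0,R):y(r)\ne0\}$. Replacing $y$ by $0$ on $I$ gives an element of $X$ and does not increase $A$. By minimality,

$$\int_Ir^{N-1}(y-w)^2\,dr\le\int_Ir^{N-1}w^2\,dr.$$

Therefore $\int_Ir^{N-1}yw\,dr>0$, and $v$ has the sign of $y$ at some point of $I$. The points of a pattern of $y$ lie in distinct components, so (i) follows.

Truncating $y$ at $\pm K$ increases neither $A(y)$ nor $\|y-w\|$. By uniqueness $|y|\le K$. Together with (i), this gives (ii).

Using $v$ as a competitor gives

$$\frac\mu mA(y)+\frac1{2t}\|y-v\|^2-\langle g(v),y-v\rangle\le\frac\mu mA(v).$$

Also $B(y)\ge B(v)+\langle g(v),y-v\rangle-\frac L2\|y-v\|^2$. Since $L\le1/(2t)$, (iii) follows.

**Step 2. Polynomials detect sign changes.**

Let $\mathcal P\subset H$ be the space of real polynomials of degree at most $k$. Let $D$ be its closed unit ball and $\Pi:H\to\mathcal P$ the orthogonal projection. Let $P_*\in\mathcal P$ be the unit vector that is orthogonal to all polynomials of degree less than $k$ and whose leading coefficient has sign $\sigma(-1)^k$. We claim that for $v\in Y\setminus\{0\}$,

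$$\Pi v\ne0,\qquad\text{and}\qquad \Pi v\in(0,\infty)P_*\ \Longrightarrow\ v\in Y^\sigma. \tag{6}$$

Let $r_0<\dots<r_j$ be a $(j,\sigma')$-pattern of $v$ with $j\le k$ maximal. Put

$$z_i=\sup\{r\in[r_{i-1},r_i]:v(r)v(r_{i-1})>0\},\qquad Q(r)=\sigma'\prod_{i=1}^j(z_i-r).$$

By the maximality of $j$, we have $Qv\ge0$ on $(0,R)$. Hence $\langle Q,\Pi v\rangle=\langle Q,v\rangle>0$, and $\Pi v\ne0$. If $\Pi v$ is a positive multiple of $P_*$, then $\langle Q,P_*\rangle>0$. This forces $j=k$, and it forces the leading coefficients of $Q$ and $P_*$ to have the same sign. Thus $\sigma'=\sigma$, and (6) holds.

**Step 3. The minimax class and an upper bound.**

Let $\Gamma_\mu$ be the set of continuous maps $\gamma:D\to Y$ such that

* $J_\mu(\gamma(P))<0$ for all $P\in\partial D$, and
* $\Pi\circ\gamma|_{\partial D}$ is homotopic to the inclusion as a map $\partial D\to\mathcal P\setminus\{0\}$.

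If $\gamma\in\Gamma_\mu$, then $\Theta_\tau\circ\gamma\in\Gamma_\mu$. Indeed, for $P\in\partial D$ and $t\in[0,\tau]$, the function $\Theta_t\gamma(P)$ lies in $Y$ and has $J_\mu<0$. It is therefore nonzero, and its projection is nonzero by (6).

We now construct an element of $\Gamma_\mu$. For $P\in\mathcal P\setminus\{0\}$, let $Z_P$ be its set of *complex* zeros, with $\operatorname{dist}(r,\emptyset)=\infty$. Define

$$d_P(r)=\min\{1,\ (R_k-r)^+,\ \operatorname{dist}(r,Z_P)\},\qquad v_P=\begin{cases}\xi_+d_P&\text{where }P\ge0,\\ \xi_-d_P&\text{where }P<0.\end{cases}$$

The function $d_P$ is $1$-Lipschitz and vanishes at the real zeros of $P$. Hence $v_P\in Y$, $|v_P'|\le\xi$ and $\langle v_P,P\rangle>0$. By Hurwitz's theorem and dominated convergence, $P\mapsto v_P$ is continuous into $H$. Set $\gamma_0(P)=\|P\|v_P$ and $\gamma_0(0)=0$. Then $\gamma_0:D\to Y$ is continuous.

For $v\in\gamma_0(D)$, the quantity $\frac\mu m|v'|^m-G(v)$ is at most $\Lambda$ and vanishes for $r>R_k$. Thus

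$$J_\mu\le\ell_k\quad\text{on }\gamma_0(D). \tag{7}$$

The set $\{r\in(0,R_k):d_P(r)<1\}$ has length at most $2k+1$. On the rest of $(0,R_k)$ we have $G(v_P)\ge a$ and $v_P'=0$ a.e. Therefore

$$J_\mu(v_P)\le-\frac{aR_k^N}N+(a+\Lambda)(2k+1)R_k^{N-1}<0.$$

Since $\langle\Pi v_P,P\rangle>0$, the segment from $\Pi v_P$ to $P$ avoids $0$. So $\gamma_0\in\Gamma_\mu$ for every $\mu\in[\frac12,1]$.

**Step 4. Linking.**

The constants in this step may depend on $g$ and $R$, but not on $\mu$. For $v\in X$, Hölder's inequality gives $|v(r)|^m\le R^{m-1}r^{1-N}A(v)$. Since $G$ vanishes near $0$, we have $G(v(r))=0$ whenever $r^{N-1}\ge CA(v)$. Since $G$ is bounded, it follows that $B(v)\le C'A(v)^{N/(N-1)}$. Consequently, for some $c_1>0$,

$$J_\mu(v)\ge c_1\big(B(v)^+\big)^{1-1/N}-B(v)^+.$$

We can therefore fix $\beta,c_0>0$ such that

$$J_\mu(v)<0\ \Longrightarrow\ B(v)>\beta,\qquad\quad B(v)=\beta\ \Longrightarrow\ J_\mu(v)\ge c_0.$$

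Given $\gamma\in\Gamma_\mu$, define $\Psi:D\to\mathcal P$ by

$$\Psi(P)=B(\gamma(P))\,\frac{\Pi\gamma(P)}{\|\Pi\gamma(P)\|}\quad\text{if }B(\gamma(P))>0,\qquad\Psi(P)=0\quad\text{otherwise}.$$

By (6), $\Psi$ is well defined and continuous. On $\partial D$ it is a positive multiple of $\Pi\gamma$ and has norm greater than $\beta$. Its Brouwer degree therefore satisfies

$$\deg(\Psi,D,\beta P_*)=\deg(\Psi,D,0)=1.$$

So some $v\in\gamma(D)$ has $B(v)=\beta$ and $\Pi v\in(0,\infty)P_*$. This $v$ lies in $Y^\sigma$ by (6), and $J_\mu(v)\ge c_0$. In view of (7), the level

$$c(\mu)=\inf_{\gamma\in\Gamma_\mu}\ \sup\{J_\mu(v):v\in\gamma(D)\cap Y^\sigma\}$$

satisfies $c_0\le c(\mu)\le\ell_k$.

**Step 5. A solution with controlled gradient.**

If $\nu>\mu$, then $J_\nu\ge J_\mu$ and $\Gamma_\nu\subset\Gamma_\mu$. So $c$ is nondecreasing on $[\frac12,1]$. Since $c(1)-c(\frac12)<\ell_k$, there is $\mu\in(\frac12,1)$ at which $c$ is differentiable and $c'(\mu)\le2\ell_k$. Fix this $\mu$ and the corresponding $\Theta_\tau$.

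Let $\nu_n=\mu+\delta_n\le1$ with $\delta_n\downarrow0$. Choose $\gamma_n\in\Gamma_{\nu_n}$ with $J_{\nu_n}\le c(\nu_n)+\delta_n^2$ on $\gamma_n(D)\cap Y^\sigma$. Since $\Theta_\tau\circ\gamma_n\in\Gamma_\mu$, there is $x_n\in\gamma_n(D)$ such that

$$y_n:=\Theta_\tau x_n\in Y^\sigma,\qquad J_\mu(y_n)\ge c(\mu)-\delta_n^2.$$

By (i), $x_n\in Y^\sigma$ as well. Hence

$$c(\mu)-\delta_n^2\le J_\mu(y_n)\le J_\mu(x_n)\le J_{\nu_n}(x_n)\le c(\nu_n)+\delta_n^2.$$

Using (iii) and $J_{\nu_n}-J_\mu=\delta_nA/m$, we obtain

$$J_\mu(y_n)\to c(\mu),\qquad\|x_n-y_n\|\to0,\qquad\limsup_{n\to\infty} A(x_n)\le mc'(\mu)\le2m\ell_k.$$

By compactness, along a subsequence $x_n$ and $y_n$ converge in $H$ to some $u\in X$ with $A(u)\le2m\ell_k$.

Put $h_n=g(x_n)+(x_n-y_n)/\tau$. These functions are uniformly bounded and converge to $g(u)$ in $H$. The Euler–Lagrange equation of $y_n$ is

$$\mu\int_0^Rr^{N-1}\phi(y_n')\psi'\,dr=\langle h_n,\psi\rangle\qquad(\psi\in X).$$

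Taking $\psi(r)=-\int_r^R\chi$ with $\chi\in C_c^\infty(0,R)$ gives

$$\mu\,\phi(y_n'(r))=-r^{1-N}\int_0^rt^{N-1}h_n\,dt.$$

The right-hand sides are bounded by $Cr$ and converge uniformly on every $[\epsilon,R]$. They therefore converge uniformly on $[0,R]$. Hence $y_n\to u$ in $C^1[0,R]$, and $u$ satisfies (5). Also $J_\mu(u)=c(\mu)>0$, so $u\not\equiv0$.

**Step 6. Counting zeros.**

The set $\{u=u'=0\}$ is closed in $[0,R]$. It is also open: near any of its points $g(u)=0$, so $r^{N-1}\phi(u')$ is constant there, and hence zero. As $u\not\equiv0$, the set is empty.

Thus $u(0)\ne0$, $u'(R)\ne0$, and $u$ has finitely many zeros, all simple. Since $y_n\to u$ in $C^1[0,R]$ and $y_n(R)=0$, for large $n$ the function $y_n$ has the same sign as $u$ at $0$ and the same number of zeros in $[0,R)$, all simple. Because $y_n\in Y^\sigma$, this number is $k$ and this sign is $\sigma$. ∎

If $u$ is as in Proposition 5, then $U(r)=u(\mu^{1/m}r)$ solves (1) with nonlinearity $g$ on $[0,\mu^{-1/m}R]$. It satisfies

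$$A(U)=\mu^{1-N/m}A(u)\le T_k:=2^{1+N/m}m\,\ell_k=C_*(k+1)^N. \tag{8}$$

This defines $C_*$. For $N>m$ we define $\varepsilon_*$, using $\kappa$ from Lemma 3(b), by

$$\varepsilon_k:=\kappa\,T_k^{-m/(N-m)}=\varepsilon_*(k+1)^{-m^*}.$$

## 4. Proofs of Theorems 1 and 2

We first treat compactly supported $f$.

**Proposition 6.** *Let $f\in C(\mathbb R)$ have compact support and satisfy (H1). If $N\le m$, assume (H2). If $N>m$, assume $\limsup_{s\to0}F(s)/|s|^{m^*}<\varepsilon_k$. Then for each $\sigma$ there is a bound state with exactly $k$ nodes, $\sigma u(0)>0$ and $A(u)\le T_k$.*

*Proof.* The assumptions at $0$ imply $f(0)=0$.

*Approximation.* Let $p_n(s)=\operatorname{sgn}(s)(|s|-\frac1n)^+$, and let $\omega_n$ be a smooth probability density supported in $(-\frac1{2n},\frac1{2n})$. Put $g_n=(f\circ p_n)*\omega_n$. Each $g_n$ is smooth, compactly supported and zero near $0$. Moreover $|g_n|\le\|f\|_\infty$, and $g_n\to f$ uniformly. The primitive of $g_n$ is $G_n=(F\circ p_n)*\omega_n$, so

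$$G_n(s)\le\max_{|t|\le|s|}F(t). \tag{9}$$

For large $n$, apply Proposition 5 to $g_n$ with $R=n$, and rescale as in (8). We obtain solutions $u_n$ of (1), with nonlinearity $g_n$, on intervals $[0,\rho_n]$ with $\rho_n\ge n$. They satisfy $u_n(\rho_n)=0$, $A(u_n)\le T_k$ and $\sigma u_n(0)>0$, and they have exactly $k$ zeros in $[0,\rho_n)$, all simple.

Let $t_{n,0}<\dots<t_{n,k}$ be maximum points of $|u_n|$ on the $k+1$ nodal intervals. The numbers $u_n(t_{n,j})$ are critical values.

*No nodal domain vanishes.* If $N>m$, choose $\delta>0$ and $0<\varepsilon'<\varepsilon_k$ with $F(s)\le\varepsilon'|s|^{m^*}$ on $[-\delta,\delta]$. If $N\le m$, choose $\delta>0$ with $F\le0$ on $[-\delta,\delta]$. By (9), $G_n$ satisfies the same inequality. Lemma 3(b), respectively Lemma 3(a), then gives

$$\sigma(-1)^ju_n(t_{n,j})>\delta\qquad(0\le j\le k). \tag{10}$$

*No nodal domain escapes.* For every $\eta>0$ there is $r_\eta$ such that

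$$|u_n|\le\eta\ \text{ on }[r_\eta,\rho_n]\quad\text{for all large }n. \tag{11}$$

For $N>m$ this follows from Lemma 3(b). For $N\le m$ it follows from Lemma 3(c), because $W_{G_n}$ is monotone on each half-line and $W_{G_n}(\pm\eta)\to W_F(\pm\eta)>0$ by (H2). In particular, $t_{n,j}\le r_\delta$ for large $n$.

*The limit.* Equation (1) gives $|\phi(u_n')|\le r\|f\|_\infty/N$ and $|(\phi(u_n'))'|\le2\|f\|_\infty$. Together with (11), these bounds show that a subsequence converges in $C^1_{\rm loc}[0,\infty)$ to a solution $u$ of (1) with nonlinearity $f$. By (11), $u\to0$ at infinity. By Fatou's lemma, $A(u)\le T_k$.

We may assume that $t_{n,j}\to t_j$ for each $j$. By (10), $\sigma(-1)^ju(t_j)\ge\delta$. So $u$ has a $(k,\sigma)$-pattern; if $t_0=0$, move it slightly to the right. On the other hand, any pattern of $u$ is a pattern of $u_n$ for large $n$. Hence $u$ has exactly $k$ sign changes, and its first sign is $\sigma$. Lemma 3(d) completes the proof. ∎

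**Proof of Theorems 1 and 2.** Fix $k$ and $\sigma$, and put $\xi_0=\min|\xi_\pm|$.

*An estimate independent of the truncation.* We claim that there is a nondecreasing function $\Phi:[\xi_0,\infty)\to[0,\infty]$ with the following property. Let $\tilde f$ be any continuous function equal to $f$ on $[\xi_-,\xi_+]$, with primitive $\tilde F$. Let $u$ be a bound state for $\tilde f$ with $A(u)\le T_k$. Then

$$\tilde F(M)\ge\Phi(|M|)\quad\text{for every critical value $M$ of $u$ with }|M|\ge\xi_0. \tag{12}$$

If $N>m$, Lemma 3(b) gives (12) with $\Phi(t)=\varepsilon_kt^{m^*}$.

Let $N\le m$. By Lemma 3(c) and (H2), there is $\bar r$, independent of $\tilde f$ and $u$, such that $|u|\le\xi_0/4$ on $[\bar r,\infty)$. The point $s$ of Lemma 3(a) therefore satisfies $s<\bar r$, and (3) gives

$$\frac{|M|}4\le|u(s)-u(\bar r)|\le T_k^{1/m}\Big(\int_s^{\bar r}t^{-\frac{N-1}{m-1}}dt\Big)^{1/m'}.$$

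If $N<m$, the integral converges at $0$, so $|M|\le M_k$ for a constant $M_k$ independent of $\tilde f$ and $u$. Take $\Phi(t)=0$ for $t\le M_k$ and $\Phi(t)=\infty$ for $t>M_k$.

If $N=m$, the integral equals $\log(\bar r/s)$. Lemma 3(a) then gives (12) with

$$\Phi(t)=(N-1)\Big(\frac{\xi_0}{2\bar r}\Big)^m\exp\Big(m\,4^{-m'}T_k^{-1/(m-1)}\,t^{m'}\Big).$$

This proves the claim.

*Truncation.* By (H3), or by the hypothesis of Theorem 2, there are $s_-\le\xi_-$ and $s_+\ge\xi_+$, each of which satisfies one of the conditions

$$\text{(I)}\quad f(s_\pm)=0,\qquad\qquad\text{(II)}\quad F(s_\pm)<\Phi(|s_\pm|).$$

Let $\tilde f=f$ on $[s_-,s_+]$, and let $\tilde f(s)=f(s_\pm)\,(1-|s-s_\pm|/\eta)^+$ beyond $s_\pm$. Choose $\eta>0$ so small that, on any side where (II) holds,

$$\tilde F(s)<\Phi(|s_\pm|)\le\Phi(|s|)\quad\text{for all $s$ beyond }s_\pm.$$

Proposition 6 applies to $\tilde f$ with the same $\xi_\pm,a,b$. It gives a bound state $u$ for $\tilde f$ with exactly $k$ nodes, $\sigma u(0)>0$ and $A(u)\le T_k$.

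Suppose that $M=\max u=u(t)>s_+$. Then $M$ is a critical value. In case (II) this contradicts (12). In case (I), $\tilde f=0$ on $[s_+,\infty)$, so $r^{N-1}\phi(u')$ stays zero after $t$ for as long as $u>s_+$. Then $u\equiv M$ on $[t,\infty)$, which contradicts $u\to0$.

Thus $u\le s_+$, and in the same way $u\ge s_-$. So $u$ solves (1) with the original $f$. Lemma 4 gives the integrability of $r^{N-1}F(u)$ and the formula for the action. ∎

**Remark 7.** If $F(s)\ge-C|s|^m$ near $0$, then $\rho=\infty$, so $u$ has exactly $k$ zeros in $[0,\infty)$. Indeed, near a finite $\rho$ the function

$$V=E+(C+1)|u|^m\ge\frac{|u'|^m}{m'}+|u|^m$$

would satisfy $|V'|\le C'V$ and $V(\rho)=0$. This would force $u\equiv0$ on a left neighbourhood of $\rho$.

If $F(s)\le-c|s|^m$ near $0$ for some $c>0$, then $r^{N-1}|u|^m$ is integrable by Theorem 1. Both conditions hold under (BL), which gives the following.

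**Corollary 8.** *Let $N\ge3$ be an integer, and let $f$ be continuous and odd, satisfy (BL), and have $F>0$ somewhere. Then for every $k\ge0$ the equation $\Delta u+f(u)=0$ has a radial solution $u\in C^2(\mathbb R^N)\cap H^1(\mathbb R^N)$ that vanishes on exactly $k$ spheres and changes sign across each of them.*

## 5. Comparison and sharpness

**The hypotheses of [6, 8] imply ours.** Their sign conditions give (H2), and they give (H1) with $\xi_\pm$ between $\beta^\pm$ and $\gamma^\pm$. If $\gamma^+$ is finite, it is a zero of $f$, so (H3) holds on the positive side.

Suppose that $\gamma^+=\infty$, $N\ge m$ and (SC) holds. Then $F>\lambda sf$ for large $s$. Take $s_2=\theta s$, and choose $s_1$ by the mean value theorem for $F$ on $[\theta s,s]$. Then (SC) yields

$$F(\theta s)\Big(\frac{s^m}{F(s)-F(\theta s)}\Big)^{N/m}\longrightarrow\infty. \tag{13}$$

If $N>m$, then $\lambda\ge1/m^*$, so $F(s)/s^{m^*}$ is eventually decreasing. If its limit were positive, the left side of (13) would have a finite limit. Hence $F(s)/s^{m^*}\to0$.

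If $N=m$, then (13) gives $F(s)\le(1+s^m)F(\theta s)$ for large $s$. By iteration, $\log F(s)=O(\log^2s)$.

In both cases (H3) holds on the positive side. The negative side is identical.

**(H1) is necessary.** A sign-changing bound state has a positive and a negative critical value, and $F>0$ at both by Lemma 3(a). So under (H2) and the growth alternative in (H3), the following are equivalent:

* (H1) holds;
* there is a sign-changing bound state;
* there are bound states with every number of nodes and either sign at the origin.

**The thresholds are sharp for $N>m$.** By (1) and (4), the Pohozaev function

$$\mathcal V=r^NE+\frac{N-m}m\,r^{N-1}\phi(u')\,u$$

satisfies $\mathcal V(0)=0$ and $\mathcal V'=\frac{N-m}m\,r^{N-1}\big(m^*F(u)-uf(u)\big)$. Let $\epsilon>0$ be arbitrary.

* Let $F(s)=\epsilon|s|^{m^*}s^2/(1+s^2)$. Then (H1) and (H2) hold, and the limits in (H3) equal $\epsilon$. Here $m^*F-sf<0$ for $s\ne0$, so a bound state has $\mathcal V<0$ on $(0,\infty)$. Since $\mathcal V\ge0$ at any zero of $u$, no bound state changes sign.

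* Let $F(s)=\epsilon|s|^{m^*}/(1+s^2)$. Then (H1) and (H3) hold, and the limit in (H2) equals $\epsilon$. For a bound state, $\mathcal V$ is positive and nondecreasing on $(0,\infty)$. If $A(u)<\infty$, Lemmas 3(b) and 4 give $|\mathcal V|\le o(1)+C(r^N|u'|^m)^{1/m'}$. This tends to $0$ along a sequence $r\to\infty$, a contradiction. So no bound state has $A(u)<\infty$.

**The order $(k+1)^N$ is optimal.** Let $F$ be bounded, satisfy (H1), and be negative for $0<|s|\le\delta$. Let $u$ be any bound state with nodes $z_1<\dots<z_k$. Since $E\le E(0)\le\sup F$, the derivative $u'$ is bounded independently of $u$. By Lemma 3(a), $|u|$ exceeds $\delta$ on every nodal interval. Hence $z_j\ge cj$, with $c>0$ independent of $u$. Applying the argument of Lemma 3(c) on the nodal interval that follows each $z_j$ gives

$$A(u)\ge\min_\pm W_F(\pm\delta)\sum_{j=1}^kz_j^{N-1}\ge c'k^N.$$
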